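\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nil}{Nil}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\title{Jordan Types in Incidence Algebras:\\ Nested Posets and Universality in Dimension Two}
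\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of nilpotent matrices of given Jordan type in the
incidence algebra of a finite poset over $\Fq$. For posets with a linear
extension satisfying two nesting conditions, a scanning rule expresses each
count as a sum of terms $q^f(q-1)^b$. This class properly contains the
shuffle--prefix posets of Mallahi-Karai, Ram and Salmasian. The first condition
alone characterizes the posets without induced crowns, and we show that it does
not suffice: the Jordan counts of posets of dimension two generate the point
counts of all schemes of finite type over $\mathbb Z$. In particular, the
probabilities in the $q$-Burge correspondence are not always polynomials, which
settles a problem of Karp and Thomas in the negative.
\end{abstract}

\section{Introduction}

The number of matrices over a finite field with given support and given Jordan
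type need not be a polynomial in the size of the field. Mallahi-Karai, Ram and
Salmasian \cite{MRS} announced that it is a polynomial when the support is the
strict order relation of a shuffle--prefix poset. We first extend their theorem
to a larger class, defined by two conditions on a linear extension. We then show
that polynomiality fails for the natural class beyond it, and fails already for
posets of dimension two. This section states the results, and
Sections~\ref{sec:scan}--\ref{sec:cross} prove them. The proofs use no result
of \cite{MRS}.

\subsection{Incidence spaces and nested posets}

Throughout, $q$ is a prime power and posets are finite. For $x\in P$ put
$D(x)=\{y:y<x\}$ and $U(x)=\{y:y>x\}$. If $\ell$ is a linear extension of $P$,
then $x<_\ell y$ means that $x$ precedes $y$ in $\ell$. The indicator of a
statement is written $\ind{\,\cdot\,}$.

\begin{definition}[Jordan counts]
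Let $\Nil(P;\Fq)$ be the space of matrices $(A_{xy})_{x,y\in P}$ over $\Fq$
with $A_{xy}=0$ unless $x<y$, and let $\rho(P)$ be its dimension. For
$\mu\vdash|P|$, let $F_q(P,\mu)$ be the number of its elements of Jordan type
$\mu$. The poset has \emph{polynomial Jordan counts} if each $F_q(P,\mu)$ is
given by one polynomial in $q$ at all prime powers.
\end{definition}

\begin{definition}[The two nesting conditions]
A linear extension $\ell$ of $P$ is \emph{nested} if the following hold.
\begin{enumerate}[label=(N\arabic*),leftmargin=3em]
\item For each $x$, the sets $D(x)\cap D(y)$ with $x<_\ell y$ form a chain
under inclusion.
\item If $x<_\ell y$ and $D(x)\cap D(y)\ne\varnothing$, then
$U(y)\subseteq U(x)$.
\end{enumerate}
A poset is \emph{nested} if it has a nested linear extension.
\end{definition}

The \emph{shuffle--prefix} pairs $(P,\ell)$ of \cite{MRS} are built from
singletons by two operations. One takes a disjoint union and interleaves the two
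linear extensions. The other appends to $\ell$ a new maximal element $x$ for
which $D(x)$ is a prefix of $\ell$. For $r\geq3$, the \emph{crown} $C_{2r}$ has
elements $a_i,b_i$ $(i\in\mathbb Z/r)$ and relations $a_i<b_i$ and
$a_{i+1}<b_i$. A poset is \emph{crown-free} if no induced subposet is a crown.
It has \emph{dimension at most two} if its order is the intersection of two
linear orders.

\begin{proposition}\label{prop:classes}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $(P,\ell)$ is shuffle--prefix, then $\ell$ is nested.
\item A poset has a linear extension satisfying (N1) if and only if it is
crown-free. Every poset of dimension at most two has one.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:domino}
Let $P$ consist of chains $a_1<a_2<a_3$ and $b_1<b_2<b_3$ with the extra
relations $a_1<b_3$ and $b_1<a_3$. The extension $(a_1,b_1,a_2,b_2,a_3,b_3)$ is
nested, but $P$ is not shuffle--prefix. Indeed, $P$ is connected, so by symmetry
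a construction would end by appending $a_3$. The rest is connected, so the
previous step appends a maximal element outside $D(a_3)$, namely $b_3$. Then
$D(a_3)$ and $D(b_3)$ are distinct prefixes of length three of one sequence,
which is impossible.

The largest polynomial class in \cite{MRS} is the closure of the
shuffle--prefix posets under ordinal sums and under changes of order that keep
the comparability graph. It does not contain $P$ either. The incomparability
graph of $P$ is the $2\times3$ grid, which is connected and prime for modular
decomposition. So $P$ is not an ordinal sum, and by Gallai's theorem
\cite{Gallai} the only orders with its comparability graph are $P$ and its
dual, which is isomorphic to $P$.
\end{example}

\subsection{Nested polynomiality}

\begin{definition}[Scanning histories]\label{def:scan}
Let $\ell$ be nested. For each $x$, use (N1) to fix a list $(i_1,\ldots,i_m)$ of
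$D(x)$ in which every $D(x)\cap D(y)$ with $x<_\ell y$ is a prefix. We give the
elements of $P$ integer labels $h(x)$, taking them in the order $\ell$. To
process $x$, set $c=0$ and visit $i=i_m,i_{m-1},\ldots,i_1$ in turn.
\begin{itemize}
\item If $h(i)\leq c$, do nothing. This is a \emph{free step}.
\item If $h(i)>c$, choose either to do nothing or to \emph{exchange} the values
of $h(i)$ and $c$.
\end{itemize}
After the last visit set $h(x)=c+1$. A \emph{history} $\gamma$ records all the
choices. Its \emph{shape} is the partition formed by the nonzero final labels.
Let $f(\gamma)$ and $b(\gamma)$ be its numbers of free steps and of exchanges.
\end{definition}

\begin{example}
The chain $1<2<3$, with increasing lists, has five histories. Their final labels
are $(1,1,1)$, $(0,1,2)$, $(1,0,2)$, $(0,2,1)$ and $(0,0,3)$. The weights
$q^f(q-1)^b$ are $1$, $q-1$, $q(q-1)$, $q(q-1)$ and $q(q-1)^2$.
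\end{example}

\begin{theorem}[Nested polynomiality]\label{thm:nested}
Let $P$ be nested, and let $\Gamma_\mu$ be the set of histories of shape $\mu$.
For every prime power $q$,
\begin{equation}\label{eq:history}
 F_q(P,\mu)=\sum_{\gamma\in\Gamma_\mu}q^{f(\gamma)}(q-1)^{b(\gamma)}.
\end{equation}
Moreover, substituting arbitrary posets with polynomial Jordan counts for the
minimal elements of $P$ gives a poset with polynomial Jordan counts.
\end{theorem}

Here the elements of a substituted poset inherit the comparisons of the element
they replace. By Proposition~\ref{prop:classes} and Example~\ref{ex:domino},
Theorem~\ref{thm:nested} strictly extends \cite[Theorem~1.7]{MRS}. The
comparability and ordinal-sum theorems announced there carry polynomiality to
the corresponding closure of the nested posets, which properly contains theirs.

For chains, the scanning rule refines the growth process of Kirillov and Borodin
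\cite{Borodin}. The exchange step has the form of a vertex of the stochastic
colored six-vertex model; see \cite{Galashin}. In height two, (N2) is automatic
and the Jordan type is determined by the rank. Polynomiality in that case is the
theorem of Klein, Lewis and Morales \cite{KLM} on boards with the North-East
property.

\subsection{Universality in dimension two}

Condition (N1) cannot be dropped, because posets of height two give rank counts
on arbitrary supports. Such counts can be nonpolynomial, by Stembridge
\cite{Stembridge}, and are universal in the sense of Belkale and Brosnan
\cite{BB}.

The natural hope is that (N2) can be dropped, so that every crown-free poset has
polynomial Jordan counts. This does hold for the counts by rank alone: the
support of a crown-free poset has the North-East property after reordering its
rows and columns, so \cite{KLM} applies. In dimension two, $\Nil(P;\Fq)$ is the
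intersection of the nilradicals of two Borel subalgebras. There polynomiality
would follow from that of the $q$-Burge probabilities, which Karp and Thomas
\cite[Section~1]{KT} anticipated and posed as an open problem.

Our second theorem refutes all of these expectations. As in \cite{BB}, put
\[
 \cR=\mathbb Z[t,\,t^{-1},\,(t-1)^{-1},\,(t^2-1)^{-1},\,(t^3-1)^{-1},\ldots].
\]

\begin{theorem}[Universality]\label{thm:universal}
Let $X$ be a scheme of finite type over $\mathbb Z$. There are posets
$P_1,\ldots,P_k$ of dimension at most two, partitions $\mu^i\vdash|P_i|$ and
elements $c_i\in\cR$ such that, for every prime power $q$,
\[
 |X(\Fq)|=\sum_{i=1}^k c_i(q)\,F_q(P_i,\mu^i).
\]
\end{theorem}

\begin{corollary}\label{cor:burge}
There are a poset $P$ of dimension two and a partition $\mu$ with the following
property: for no $N\geq1$ does $F_q(P,\mu)$ agree with a rational function of
$q$ at all large primes $q\equiv1\pmod N$. Consequently, for some permutation
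matrix $M$ and standard tableaux $T,T'$, the $q$-Burge probability
$\mathsf p_M(T,T')$ of \cite{KT} is not a rational function of the field size.
\end{corollary}

The proof of Theorem~\ref{thm:universal} has two halves. Posets of dimension two
can count configurations of subspaces drawn in the plane, provided that only
comparable subspaces cross. A count of commuting pairs of $2\times2$ matrices
then lets arbitrary points cross, which removes the planarity restriction.

We do not classify the posets with polynomial Jordan counts, and the proof does
not exhibit a small counterexample. We do not know whether all posets of width
two have polynomial Jordan counts.

\section{Proof of nested polynomiality}\label{sec:scan}

\subsection{The nesting conditions}

\begin{proof}[Proof of Proposition~\ref{prop:classes}]
(i) Fix a construction. Let $C_x$ be the poset to which $x$ was appended, with
$C_x=\varnothing$ if $x$ entered as a singleton. Then $x$ follows $C_x$ in
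$\ell$, and $D(x)$ is a prefix of $\ell$ restricted to $C_x$. Any two of the
sets $C_x\cup\{x\}$ are disjoint or comparable under inclusion.

Suppose that $x<_\ell y$ and $D(x)\cap D(y)\neq\varnothing$. Then
$C_x\cup\{x\}\subseteq C_y$. Hence $D(x)\cap D(y)$ is a prefix of $\ell$
restricted to $D(x)$, which gives (N1). If $z>y$, then $C_y\subseteq C_z$, and
the prefix $D(z)$ contains $x$ because it contains $y$. This gives (N2).

(ii) In an induced crown, the $b_i$ that comes first in $\ell$ violates (N1).
Conversely, let $P$ be crown-free and consider the matrix $(\ind{i<x})_{i,x}$.
Suppose that rows $a_1,\ldots,a_r$ and columns $b_1,\ldots,b_r$, with $r\geq3$,
form the incidence matrix of a cycle. These rows have incomparable supports, so
the $a_i$ form an antichain, and likewise the $b_j$. A relation $b_j\leq a_i$
would put two of the $a$'s below $a_i$. So these elements induce a crown, a
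contradiction.

A zero--one matrix with no such cycle submatrix can be reordered to avoid
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ as a submatrix
\cite{Lubiw}. Hence each nonempty $S\subseteq P$ has an element $y$, its first
column, for which the sets $D(y)\cap D(z)$, $z\in S$, form a chain. Every
$x\in S$ with $x\leq y$ has the same property, since $D(x)\subseteq D(y)$.
Repeatedly removing a minimal element with this property gives the required
extension.

Finally, let $P$ be the intersection of $\ell$ and $\ell'$. For $x<_\ell y$ we
have $D(x)\cap D(y)=\{i\in D(x):i<_{\ell'}y\}$, so $\ell$ satisfies (N1).
\end{proof}

\subsection{Changes of generators}

Let $\cO=\Fq[[u]]$. A nilpotent matrix defines an $\cO$-module on which $u$ acts
by the matrix, and the type of this module is the Jordan type.

Let $I$ be a prefix of a linear extension of $P$, and let $M$ be a finite
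$\cO$-module with a generating family $(e_i)_{i\in I}$, in which zeros are
allowed. Its \emph{random completion} is obtained by adjoining generators $e_y$,
$y\notin I$, with relations
\begin{equation}\label{eq:completion}
 ue_y=\sum_{i<y}a_{iy}e_i,
\end{equation}
where the $a_{iy}\in\cO$ are independent and Haar distributed. Each new
generator raises the length by one.

Suppose that $I=\varnothing$. By induction the $e_i$ are linearly independent
over $\Fq$, and the $\Fq$-span of $\{e_i:i<y\}$ is a submodule. So $ue_y$ is
uniform in this span, and the completion is the module of a uniformly random
element of $\Nil(P;\Fq)$.

\begin{lemma}\label{lem:moves}
Let $i\neq j$ lie in $I$ and let $\alpha\in\cO$. Neither of the following
replacements changes the distribution of the type of the completion.
\begin{enumerate}[label=(\alph*)]
\item $e_j\mapsto e_j+\alpha e_i$, provided that $y>i$ for all $y\notin I$ with
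$y>j$.
\item $e_j\mapsto e_j+u\alpha e_i$, provided that $U(y)\subseteq U(i)$ for all
$y\notin I$ with $y>j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $a_{ly}=0$ unless $l<y$. In case (a), the relations \eqref{eq:completion}
hold for the new generators once $a_{iy}$ is replaced by $a_{iy}-\alpha a_{jy}$.

In case (b), put $e'_j=e_j+u\alpha e_i$ and $e'_y=e_y+\alpha a_{jy}e_i$ for
$y\notin I$, and keep the other generators. Then
\[
 ue'_y=\sum_{l<y}a_{ly}e'_l-\alpha\Bigl(\sum_{z\notin I}a_{jz}a_{zy}\Bigr)e'_i .
\]
The last sum vanishes unless $j<z<y$ for some $z\notin I$, and then $i<y$ by
hypothesis.

In both cases we obtain a presentation of the same module of the form
\eqref{eq:completion}. Row $i$ of the array $(a_{ly})$ is translated by a
function of the other rows, and this preserves Haar measure.
\end{proof}

\subsection{The scanning rule}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
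Call $(e_i)_{i\in I}$ \emph{diagonal with labels} $h$ if
$M=\bigoplus_{i\in I}\cO e_i$ and $\cO e_i$ has length $h(i)$. Let $x$ be the
element following $I$, and adjoin $e_x$ with $ue_x=\sum_{i<x}a_ie_i$. We show
that the moves of Lemma~\ref{lem:moves}, applied with the prefix $I\cup\{x\}$,
make the enlarged family diagonal, with the labels of
Definition~\ref{def:scan}.

Let $(i_1,\ldots,i_m)$ be the list of $D(x)$. Three kinds of move are available.
By (a), we may add a multiple of any $e_{i_k}$ to $e_x$. By (a) and the choice
of list, we may add a multiple of $e_{i_l}$ to $e_{i_k}$ when $l<k$. By (b) and
(N2), we may add a multiple of $ue_x$ to $e_{i_k}$. The first kind lets us
replace each $a_i$ by its constant term, so the $a_i$ become independent uniform
elements of $\Fq$.

During the scan we maintain an element $w\in M$, initially $0$, such that just
before the visit to $i=i_k$
\[
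 ue_x=w+\sum_{l\leq k}a_{i_l}e_{i_l},\qquad
 M=\cO w\oplus\bigoplus_{j\in I}\cO e_j,
\]
where $\cO w$ has length $c$ and $\cO e_j$ has length $h(j)$. At this visit we
replace $w$ by $w'=w+a_ie_i$.

If $h(i)\leq c$ or $a_i=0$, then $\cO w'\oplus\cO e_i=\cO w\oplus\cO e_i$ and no
length changes. If $h(i)>c$ and $a_i\neq0$, we also replace $e_i$ by
\[
 e_i'=-a_i^{-1}w=e_i+a_i^{-1}\Bigl(\sum_{l<k}a_{i_l}e_{i_l}-ue_x\Bigr).
\]
This is a composite of available moves. Now
$\cO w'\oplus\cO e_i'=\cO w\oplus\cO e_i$, and the two new summands have lengths
$h(i)$ and $c$, respectively. So $c$ and $h(i)$ are exchanged.

After the last visit $w=ue_x$, and the enlarged family is diagonal with
$h(x)=c+1$. A free step allows $q$ values of $a_i$, an exchange allows $q-1$,
and a declined exchange allows one. By induction along $\ell$, the type of the
completion of the zero module is distributed as the shape of a history $\gamma$
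chosen with probability $q^{f(\gamma)-\rho(P)}(q-1)^{b(\gamma)}$. This proves
\eqref{eq:history}.

Now substitute a poset $S_a$ for each minimal element $a$. List
$I=\bigcup_aS_a$ first and the remaining elements in the order $\ell$.
Conditions (N1) and (N2) still hold for $x,y\notin I$. Condition on the
restriction of the matrix to $I$, which is block diagonal with blocks of types
$\nu^a$. Each $y\notin I$ lies above all of $S_a$ or none of it, so the
completion depends on $(e_i)_{i\in S_a}$ only through the submodule that they
generate. We may therefore start the scan from a diagonal family whose labels on
$S_a$ are the parts of $\nu^a$, padded with zeros. Each Jordan count is then a
sum of products $\prod_aF_q(S_a,\nu^a)\cdot q^f(q-1)^b$.
\end{proof}

\section{Planar configurations}\label{sec:planar}

Let $\cJ$ be the $\cR$-module of functions on prime powers spanned by the
functions $q\mapsto F_q(P,\mu)$, where $P$ has dimension at most two. Elements
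of $\cR$ act by evaluation at $t=q$. The empty poset gives $1\in\cJ$.

\subsection{Lattices on planar graphs}

Let $K=\Fq((u))$. A \emph{lattice} is a free $\cO$-submodule of rank six in
$K^6$. Normalize the degree of lattices by $\deg\cO^6=0$ and
$\deg\Lambda'-\deg\Lambda=\dim_{\Fq}\Lambda'/\Lambda$ for
$\Lambda\subseteq\Lambda'$. Write
\[
 \Lambda\preceq\Lambda'\quad\Longleftrightarrow\quad
 \Lambda\subseteq\Lambda'\subseteq u^{-1}\Lambda .
\]
A \emph{graded graph} has an integer $d(v)$ at each vertex, with
$|d(v)-d(w)|\leq6$ along edges. A \emph{labeling} assigns to each vertex $v$ a
lattice $\Lambda_v$ of degree $d(v)$, so that $\Lambda_v\preceq\Lambda_w$
whenever $v,w$ are adjacent and $d(v)\leq d(w)$.

An \emph{$st$-graph} is a plane acyclic digraph with one source and one sink,
both on the outer face. We use two classical facts.
\begin{itemize}
\item For each edge $\sigma\tau$ of a $2$-connected graph, there is an acyclic
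orientation whose only source is $\sigma$ and whose only sink is $\tau$
\cite{LEC}.
\item The reachability order of an $st$-graph has dimension at most two
\cite{Kameda}; see also \cite{BFR}.
\end{itemize}

\begin{proposition}\label{prop:planar}
Let $G$ be a connected planar graded graph, and let $\sigma$ be a vertex with
$d(\sigma)=0$. The number of labelings with $\Lambda_\sigma=\cO^6$ belongs to
$\cJ$.
\end{proposition}

The proof counts homomorphisms into a fixed module, as in the moment method for
random abelian groups \cite{Wood}.

\begin{proof}
\emph{Step 1: orientation.} Loops and repeated edges can be deleted. The group
$\GL_6(K)$ is transitive on lattices and preserves $\preceq$ and differences of
degrees. So the count is a product over the blocks of $G$, where in each block
the lattice at the vertex nearest to $\sigma$ is fixed arbitrarily. Draw each
block with an edge at that vertex on the outer face, and orient it as an
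$st$-graph with that vertex as source. Join the blocks in series, sink to
source, shifting degrees to match. The result is an $st$-graph with the same
count. Call its source $\sigma$ and its sink $\tau$.

Choose integers $\kappa(v)$ that increase strictly along edges, with
$\kappa(\sigma)=0$, and put $\Lambda'_v=u^{-\kappa(v)}\Lambda_v$. Consider an
edge $v\to w$ with $\kappa(w)-\kappa(v)=k$. The condition
$\Lambda_v\preceq\Lambda_w$ becomes $\Lambda'_v\preceq u^k\Lambda'_w$, and the
condition $\Lambda_w\preceq\Lambda_v$ becomes
$\Lambda'_v\preceq u^{k-1}\Lambda'_w$. An edge along which the degree rises by
six forces multiplication by $u^{-1}$. After subdividing edges, we may therefore
assume that each directed edge $e\colon v\to w$ imposes
$\Lambda_v\preceq\Lambda_w$. Put $m_e=d(w)-d(v)\in\{0,\ldots,6\}$.

\emph{Step 2: the posets.} Given integers $0\leq n_e\leq6$, place $n_e$ elements
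on each edge $e$. Declare $x<y$ if a directed path, possibly empty, leads from
the head of the edge of $x$ to the tail of the edge of $y$. Call this poset
$P_{\mathbf n}$. It is an induced subposet of the reachability order of the
$st$-graph in which $e$ is replaced by $\max(n_e,1)$ parallel paths of length
two. Hence it has dimension at most two.

Let $N=(K/\cO)^6$, and identify finite submodules of $N$ with lattices
containing $\cO^6$. Consider pairs $(A,\phi)$, where
$A\in\Nil(P_{\mathbf n};\Fq)$ and $\phi$ is a homomorphism from the module of
$A$ to $N$. Let $Z_{\mathbf n}$ be the number of pairs in which the image of
$\phi$ has length $d(\tau)$.

We claim that $Z_{\mathbf n}\in\cJ$. A homomorphism $M\to N$ is a $6$-tuple in
$\Hom(M,K/\cO)\cong M$, and its image has the same length as the submodule
generated by the tuple. A module of type $\nu$ has
$q^{6|\nu|}\prod_{0\leq i<\nu'_1}(1-q^{i-6})$ generating $6$-tuples. The number
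of submodules of type $\nu$ in a module of type $\mu$ is a sum of Hall
polynomials, so it lies in $\mathbb Z[q]$ \cite[II.4]{Macdonald}. Thus
$Z_{\mathbf n}$ is an $\cR$-linear combination of the
$F_q(P_{\mathbf n},\mu)$.

\emph{Step 3: a random growth process.} A homomorphism $\phi$ is a family of
elements $z_x\in N$ with $uz_x=\sum_{y<x}A_{yx}z_y$. For a vertex $v$, let
$\Lambda_v/\cO^6$ be the $\Fq$-span of the $z_y$ for which the head of the edge
of $y$ reaches $v$. These $y$ form an order ideal, so the span is a submodule.
For $e\colon v\to w$, let $\Lambda_e$ be generated by $\Lambda_v$ and the $z_x$
with $x$ on $e$. Then
\begin{equation}\label{eq:growth}
 \Lambda_\sigma=\cO^6,\qquad \Lambda_v\preceq\Lambda_e\quad(e\colon v\to w),
 \qquad \Lambda_w=\sum_{e\text{ entering }w}\Lambda_e\quad(w\neq\sigma),
\end{equation}
and the image of $\phi$ is $\Lambda_\tau/\cO^6$.

Choose the columns of $A$ and the $z_x$ edge by edge, in an order compatible
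with the orientation. Let $x$ lie on $e\colon v\to w$. Column $x$ maps linearly
onto $\Lambda_v/\cO^6$, and $u\colon N\to N$ is onto with kernel of size $q^6$.
So the column and $z_x$ can be chosen in exactly $q^{|D(x)|+6}$ ways, and these
choices make $z_x$ uniform in $u^{-1}\Lambda_v/\cO^6$. Therefore
$\Lambda_e/\Lambda_v$ is the span of $n_e$ independent uniform vectors in
$u^{-1}\Lambda_v/\Lambda_v\cong\Fq^6$. The probability that $n$ such vectors
span a given subspace of dimension $j$ is
\[
 p(n,j)=q^{-6n}\prod_{i=0}^{j-1}(q^n-q^i).
\]
It follows that
\begin{equation}\label{eq:markov}
 q^{-\rho(P_{\mathbf n})-6|P_{\mathbf n}|}\,Z_{\mathbf n}
 =\sum\ \prod_{e\colon v\to w}p\bigl(n_e,\dim\Lambda_e/\Lambda_v\bigr),
\end{equation}
where the sum runs over the families satisfying \eqref{eq:growth} and
$\deg\Lambda_\tau=d(\tau)$.

\emph{Step 4: inversion.} The matrix $(p(n,j))_{0\leq n,j\leq6}$ is triangular,
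and its diagonal entries are units of $\cR$. Let $\bar p$ be its inverse.
Multiply \eqref{eq:markov} by $\prod_e\bar p(m_e,n_e)$ and sum over $\mathbf n$.
The result lies in $\cJ$, and it counts the families above in which
$\dim\Lambda_e/\Lambda_v=m_e$ for all $e\colon v\to w$.

In such a family, $\deg\Lambda_w\geq\deg\Lambda_v+m_e$, so $\deg\Lambda_v-d(v)$
is weakly increasing along edges. It vanishes at $\sigma$ and at $\tau$, and
every vertex lies on a directed path between them. Hence it vanishes everywhere,
and $\Lambda_e=\Lambda_w$ for each $e\colon v\to w$. These families are exactly
the labelings of $G$.
\end{proof}

\subsection{Comparable crossings}

Expressing crossings through planar homomorphism counts is a theme of the theory
of quantum automorphism groups \cite{MR}. The case $m=1$ of the next lemma is
analogous to an argument of Schmidt \cite{Schmidt} for graphs without
quadrangles.

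\begin{lemma}\label{lem:uncross}
Let $0\leq m\leq6$. Let $S,S'$ range over lattices of degree $d$, and $B,B'$
over lattices of degree $d+m$. The function $\ind{S=S'\preceq B=B'}$ is an
$\cR$-linear combination of functions of the following kind: the number of
labelings of a connected graded graph drawn in a disk, with four boundary
vertices labeled $S,B,S',B'$ in cyclic order.
\end{lemma}

\begin{proof}
For $m=0$, join the four boundary vertices to a central vertex of degree $d$.
Let $m\geq1$, and let $\square=\ind{S,S'\preceq B,B'}$ be the function of the
four-cycle along the boundary. If $\square=1$, then $S+S'\subseteq B\cap B'$ and
the quotient is killed by $u$. The Möbius function of a lattice of subspaces is
$(-1)^jq^{\binom j2}$ on intervals of length $j$, and its sum over all intervals
is $1$. Hence
\[
 \square=\square\cdot\sum_{j=0}^m(-1)^jq^{\binom j2}\,
 \#\{(Y,Z):S,S'\preceq Y\preceq Z\preceq B,B',\ \dim Z/Y=j\}.
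\]
The term $j=m$ equals $(-1)^mq^{\binom m2}\ind{S=S'\preceq B=B'}$, and its
coefficient is a unit.

Split each term with $j<m$ according to $\deg Y$. Inside the four-cycle, draw
$Y$ on a path from $S$ to $S'$ and $Z$ on a path from $B$ to $B'$. The two paths
meet once, in a crossing of the same kind with degree difference $j<m$.
Induction on $m$ finishes the proof.
\end{proof}

\begin{definition}[Networks]
A \emph{network} is a finite family of simple polygonal arcs in general position
in a disk, each with a dimension in $\{0,\ldots,6\}$. A \emph{state} assigns to
each arc a subspace of $\Fq^6$ of its dimension, so that arcs which cross carry
subspaces comparable under inclusion. Arcs ending on the boundary are
\emph{terminals}. Counting states gives a function of the subspaces on the
terminals. An $\cR$-linear combination of such functions, with the same
terminals in the same cyclic order, is called \emph{drawable}.
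\end{definition}

Crossing arcs of equal dimension carry equal subspaces. A connected union of
such arcs therefore acts as a single \emph{wire}, which may branch or close up.
If drawable functions are placed in disjoint small disks and their terminals are
joined by the wires of a network, the resulting sum over states is drawable.

\begin{proposition}\label{prop:network}
Every drawable function without terminals belongs to $\cJ$.
\end{proposition}

\begin{proof}
Identify subspaces of $\Fq^6$ with lattices $\Lambda$ such that
$\cO^6\preceq\Lambda$. Dimension becomes degree and inclusion becomes $\preceq$.
Given a network, add an arc of degree $0$ which crosses all the others and
carries $\cO^6$. States are now the assignments of lattices, of the given
degrees, for which crossing arcs are related by $\preceq$.

Cut the arcs at the crossings and regard the pieces as vertices. Each crossing
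imposes the function of Lemma~\ref{lem:uncross} on four pieces. Expanding these
functions gives an $\cR$-linear combination of numbers of labelings of connected
planar graded graphs, in which one chosen piece of the new arc is labeled
$\cO^6$. Apply Proposition~\ref{prop:planar}.
\end{proof}

\section{Arbitrary crossings and universality}\label{sec:cross}

Let $E\subset\Fq^6$ have dimension three. \emph{Points} and \emph{lines} are
subspaces of $E$ of dimensions one and two. A function of points and lines is
\emph{drawable over $E$} if its extension by zero is drawable, with $E$ as one
more terminal.

When such functions are placed in disjoint disks and joined by wires carrying
points and lines, we can add a wire outside the disks which joins all the
$E$-terminals and crosses all the other wires. It imposes only that those wires
carry subspaces of $E$. We leave this wire implicit from now on.

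\subsection{Crossing up to linear maps}

\begin{lemma}\label{lem:overpass}
On a square, place terminals $X_i$ on the left with $X_i'$ opposite them, and
terminals $Y_j$ on the bottom with $Y_j'$ opposite them. Each opposite pair
carries two points or two lines. The following function is drawable over $E$:
\[
 \Omega=\sum_{g,h\in\GL(E)}\ \prod_i\ind{X_i'=gX_i}\ \prod_j\ind{Y_j'=hY_j}.
\]
\end{lemma}

\begin{proof}
We first build a \emph{converter} (Figure~\ref{fig:networks}, left). Draw a
rectangular wire carrying $E$. Inside it draw two horizontal arcs $C_1,C_2$ of
dimension three, with $C_2$ above $C_1$. We require $E,C_1,C_2$ to be pairwise
complementary. This is drawable, because
\[
 \ind{C\cap C'=0}=\sum_{k=0}^3(-1)^kq^{\binom k2}\,
 \#\{W\subseteq C\cap C':\dim W=k\},
\]
and $W$ can be a short arc joining two consecutive horizontal wires near their
left ends.

For each $Y=Y_j$, of dimension $k$, draw upward a chain of four arcs
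$Y,H,Z,\widetilde Y$ of dimensions $k,k+3,k,k+3$, each crossing the next. Let
them cross the bottom of the rectangle, $C_1$, $C_2$ and the top of the
rectangle, respectively. In every state,
\[
 Y\subseteq E,\qquad H=Y+C_1,\qquad Z=H\cap C_2,\qquad \widetilde Y=Z+E .
\]
There are $q^9$ choices of $C_1$, and $C_2$ is the graph of an arbitrary
isomorphism $E\to C_1\cong\Fq^6/E$. So the converter computes
$q^9\sum_\psi\prod_j\ind{\widetilde Y_j/E=\psi Y_j}$, where $\psi$ runs over the
isomorphisms $E\to\Fq^6/E$.

Since $X_i\subseteq E\subseteq\widetilde Y_j$, the wires $\widetilde Y_j$ can
cross horizontal wires $X_i$ without imposing any condition. After these
crossings, attach a converter reflected in a horizontal axis. Join the two
rectangles by a wire running to the right of the $\widetilde Y_j$. We obtain
\[
 q^{18}\,|\GL_3(\Fq)|\ \prod_i\ind{X_i'=X_i}\sum_{h\in\GL(E)}\prod_j\ind{Y_j'=hY_j},
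\]
and the prefactor is a unit of $\cR$. The same function with no wires $X_i$,
turned through a right angle, applies an arbitrary $g\in\GL(E)$ to a horizontal
bundle. Attaching it on the right gives $\Omega$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95,font=\small]
 \draw[very thick] (0,0) rectangle (4,3);
 \node[right] at (4,1.5) {$E$};
 \draw[very thick] (.3,1)--(3.1,1) node[right] {$C_1$};
 \draw[very thick] (.3,2)--(3.1,2) node[right] {$C_2$};
 \draw[dashed] (.5,-.2)--(.5,1.2) (.8,.8)--(.8,2.2) (.5,1.8)--(.5,3.2);
 \draw (1.6,-.6) node[left] {$Y$} --(2.1,.7);
 \draw (2.1,.3)--(1.6,1.7);
 \draw (1.6,1.3)--(2.1,2.7);
 \draw (2.1,2.3)--(1.6,3.6) node[left] {$\widetilde Y$};
 \node at (2.05,1.25) {$H$};
 \node at (1.65,2.28) {$Z$};
 \begin{scope}[shift={(9,1.5)}]
  \draw[fill=black!8] (-1,-1) rectangle (1,1);
  \node at (0,0) {$\Omega$};
  \foreach \r in {0,90,180,270}{
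   \begin{scope}[rotate=\r]
    \draw (1,.75) arc (-90:180:.25);
    \draw[very thick] (1,.5) arc (-90:180:.5);
    \draw (1,.25) arc (-90:180:.75);
    \draw (1,0)--(2.65,0);
    \draw[very thick] (45:1.78)--(45:2.5);
   \end{scope}}
  \draw[very thick] (0,0) circle (2.35);
  \node at (-2.9,0) {$a$};  \node at (2.95,0) {$a'$};
  \node at (0,-2.9) {$b$};  \node at (0,2.9) {$b'$};
  \node at (22:2.65) {$V$};
 \end{scope}
\end{tikzpicture}
\caption{Left: a converter, with dashed arcs imposing complementarity. Right:
the network of Proposition~\ref{prop:crossing} for $m=m'=1$, in which thick wires
carry lines.}
\label{fig:networks}
\end{figure}

\subsection{Commuting pairs}

For a partition $\pi$ of the four symbols $a,b,a',b'$, let $\delta_\pi$ be the
indicator that the points in each block coincide. In the cyclic order
$a,b,a',b'$, the only crossing partition is $aa'|bb'$.

\begin{lemma}\label{lem:commuting}
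Let $V$ be a line and let $a,b,a',b'$ be points on it. Let $\Phi_V(a,b,a',b')$
count the pairs $(g,h)\in\PGL(V)^2$ which have commuting lifts to $\GL(V)$ and
satisfy $ga=a'$ and $hb=b'$. There are polynomials $c_\pi\in\mathbb Z[t]$ such
that
\[
 \Phi_V=\sum_\pi c_\pi(q)\,\delta_\pi\quad\text{for all }q,
 \qquad c_{aa'|bb'}=-t .
\]
\end{lemma}

\begin{proof}
Let $T$ range over the two-dimensional unital subalgebras of $\End(V)$. Sending
$g$ to the form $v\mapsto v\wedge gv$ identifies them with the nonzero binary
quadratic forms up to scalars. The fixed points of $T$ in $\mathbb P(V)$ are the
zeros of its form. So there are $q^2+q+1$ subalgebras, each has at most two
fixed points, and every set of one or two points is the fixed set of exactly one
of them. The number fixing none of $k$ given distinct points is
\[
 N_k=q^2+q+1-k(q+1)+\tbinom k2 .
\]

The group $T^\times/\Fq^\times$ acts simply transitively on the points not fixed
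by $T$, since these are spanned by the generators of the $T$-module $V$. Let
$n_T(a,a')$ count its elements sending $a$ to $a'$. This number is $1$ if
neither point is fixed. If $a=a'$ is fixed, it is $q$ or $q-1$, according as $T$
has one or two fixed points. In all other cases it is $0$.

Two endomorphisms of $V$ commute exactly when some $T$ contains both, and this
$T$ is unique unless both are scalar. Therefore
\[
 \Phi_V=\sum_Tn_T(a,a')\,n_T(b,b')-(q^2+q)\,\ind{a=a'}\,\ind{b=b'} .
\]
The subalgebras fixing none of the four points contribute some $N_k$. Every
other nonzero term has fixed set $\{p\}$ or $\{p,p'\}$ with $p\in\{a,b\}$, and
these terms are also counted by integer polynomials in $q$. So $\Phi_V$ equals
an integer polynomial $\Phi_\pi(q)$ which depends only on the partition $\pi$
recording the coincidences among the four points. In particular,
\begin{align*}
 \Phi_{a|a'|b|b'}&=N_4=q^2-3q+3,\\
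 \Phi_{aa'|b|b'}=\Phi_{a|a'|bb'}&=N_3+q+(q-2)(q-1)=2q^2-4q+3,\\
 \Phi_{aa'|bb'}&=N_2+2\bigl(q+(q-1)^2\bigr)+(q-1)^2-(q^2+q)=3q^2-6q+3 .
\end{align*}
Möbius inversion on set partitions gives the expansion in the $\delta_\pi$, with
\[
 c_{aa'|bb'}(q)=(3q^2-6q+3)-2(2q^2-4q+3)+(q^2-3q+3)=-q .\qedhere
\]
\end{proof}

\begin{proposition}[Crossing of points]\label{prop:crossing}
The function $\ind{a=a'}\,\ind{b=b'}$ of four points, in the cyclic order
$a,b,a',b'$, is drawable over $E$.
\end{proposition}

\begin{proof}
Fix $m,m'\geq0$ and take $\Omega$ with the following terminals on every side.
Reading from either corner toward the middle, there are $m$ points, one line and
$m'$ points. In the middle there is one more point. The middle terminals are $a$
on the left, $b$ on the bottom, $a'$ on the right and $b'$ on the top.

Around each corner, use nested wires to join the $k$th terminals of the two
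adjacent sides, for $1\leq k\leq m+m'+1$ (Figure~\ref{fig:networks}, right). If
the $k$th wire at the lower left corner carries $W$, then those at the lower
right and upper left carry $gW$ and $hW$. The one at the upper right carries
both $hgW$ and $ghW$. So the only condition is that $W$ be fixed by
$\theta=g^{-1}h^{-1}gh$.

Surround the picture by a wire carrying a line $V$, which crosses the four middle
wires. At each corner let a branch of it cross the $m'$ outermost wires and the
line wire. This forces $gV=hV=V$, and it puts the middle points and the points
of the $m'$ outermost wires on $V$. Let $\alpha$ and $\beta$ be the numbers of
fixed points of $\theta$ in $\mathbb P(E)$ and $\mathbb P(V)$. The network
computes
\begin{equation}\label{eq:moments}
 \sum_{V\supseteq a,b,a',b'}\ \ \sum_{\substack{g,h\in\GL(E)\\ gV=hV=V}}
 \alpha^m\beta^{m'}\,\ind{ga=a'}\,\ind{hb=b'} .
\end{equation}
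By linearity, $\alpha^m\beta^{m'}$ may be replaced by any polynomial in
$\alpha,\beta$ over $\cR$. We take
\begin{equation}\label{eq:indicator}
 \frac{\beta(\beta-1)(\beta-2)}{q(q^2-1)}\cdot
 \frac{(\alpha-\beta-1)(\alpha-\beta-q^2+1)}{q^2-1}.
\end{equation}

If $\theta|_V$ is not scalar, then $\beta\leq2$ and the first factor is $0$. If
it is scalar, then $\beta=q+1$ and the first factor is $1$. The commutator
$\theta$ acts trivially on $E/V$. So it acts on the affine plane
$\mathbb P(E)\setminus\mathbb P(V)$ with linear part $\theta|_V$, and it has
$\alpha-\beta$ fixed points there. If $\theta|_V=1$, this action is a
translation, so $\alpha-\beta\in\{0,q^2\}$ and the second factor is $1$. If
$\theta|_V$ is any other scalar, then $\alpha-\beta=1$ and the second factor is
$0$. Thus \eqref{eq:indicator} equals $\ind{\theta|_V=1}$.

The map from the stabilizer of $V$ in $\GL(E)$ onto $\PGL(V)$ has kernel of order
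$q^2(q-1)^2$, a unit of $\cR$. So \eqref{eq:moments} and
Lemma~\ref{lem:commuting} show that
\[
 \sum_{V\supseteq a,b,a',b'}\Phi_V
 =\sum_\pi c_\pi(q)\,\delta_\pi\cdot\#\{V:V\supseteq a,b,a',b'\}
\]
is drawable over $E$. For noncrossing $\pi$, the summand is drawable over $E$:
join the terminals in each block by disjoint wires, and cross them all by a
wire $V$. Hence the one remaining summand is drawable over $E$ as well. It
equals
\[
 -q\,\ind{a=a'}\,\ind{b=b'}-q^2\,\ind{a=a'=b=b'} .
\]
Its second term is drawable over $E$, and $q$ is a unit.
\end{proof}

\subsection{Point counts of schemes}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Consider finitely many point variables and line variables in $\mathbb P(E)$,
subject to a list of incidences. We claim that the number of solutions belongs
to $\cJ$. Draw the lines as short disjoint arcs. Draw each point as an arc that
crosses exactly the lines required to contain it. Every other crossing is between
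two point arcs, and we replace it by the function of
Proposition~\ref{prop:crossing}. Summing over $E$ multiplies the number of
solutions by the Gaussian coefficient $\binom63_q$, a unit of $\cR$. The claim
now follows from Proposition~\ref{prop:network}. By inclusion--exclusion, it
remains true when non-incidences are also prescribed.

The rest is von Staudt's classical encoding of arithmetic. After stratifying
$X$, we may assume that it is affine. Adding uniquely determined auxiliary
variables, we may assume that each equation has the form $z=x+y$ or $z=xy$,
where $x,y,z$ are variables or the constants $0,1$.

Choose an ordered projective frame in $\mathbb P(E)$. It is specified by
incidences and non-incidences among four points and their six joining lines, and
there are $|\PGL_3(\Fq)|$ choices. The frame defines affine coordinates.
Represent a variable $x$ by the point $(x,x)$, that is, by a point of the
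diagonal not on the line at infinity. Vertical and horizontal lines construct
$(0,y)$ and $(1,y)$ from $(y,y)$. The vertical line through $(x,x)$ meets the
parallel to the diagonal through $(0,y)$ at $(x,x+y)$. It meets the line through
$(0,0)$ and $(1,y)$ at $(x,xy)$. Horizontal lines return these values to the
diagonal.

Every step joins two distinct points or intersects two distinct lines, for all
$x,y$ and over every field. So the auxiliary points and lines are uniquely
determined by incidences, and the resulting system has exactly
$|\PGL_3(\Fq)|\cdot|X(\Fq)|$ solutions. The first factor is a unit of $\cR$, so
$|X(\Fq)|\in\cJ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:burge}]
Apply Theorem~\ref{thm:universal} to
$X=\operatorname{Spec}\mathbb Z[x]/(x^3-2)$. Suppose that none of the pairs
$(P_i,\mu^i)$ has the stated property. Then for some multiple $N$ of $3$, the
function $|X(\Fq)|$ is rational at all large primes $q\equiv1\pmod N$. Its values
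there lie in $\{0,3\}$, so it is eventually constant. But $x^3-2$ is irreducible
over the abelian field $\mathbb Q(\zeta_N)$, so both values occur infinitely
often by Chebotarev's theorem. Hence some pair $(P,\mu)$ has the property. It is
not a chain, by Theorem~\ref{thm:nested}, so it has dimension two.

Two linear orders with intersection $P$ define two complete coordinate flags.
Their relative position is a permutation matrix $M$, independent of $q$, and the
endomorphisms that strictly lower both flags form $\Nil(P;\Fq)$. By definition
\cite[Section~1]{KT}, $\mathsf p_M(T,T')$ is the probability that a uniformly
random such endomorphism has conjugate Jordan types recorded by $T$ and $T'$
along the two flags. (The parameter $q$ of \cite{KT} is the reciprocal of ours.)
Summing over standard tableaux of shape $\mu'$ gives
\[
 \sum_{T,T'}\mathsf p_M(T,T')=q^{-\rho(P)}F_q(P,\mu),
\]
so at least one summand is not a rational function.
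\end{proof}

\begin{thebibliography}{99}

\bibitem{BFR}
K.~A. Baker, P.~C. Fishburn and F.~S. Roberts,
\emph{Partial orders of dimension 2}, Networks \textbf{2} (1972), 11--28.

\bibitem{BB}
P.~Belkale and P.~Brosnan,
\emph{Matroids, motives, and a conjecture of Kontsevich},
Duke Math. J. \textbf{116} (2003), 147--188.

\bibitem{Borodin}
A.~M. Borodin,
\emph{Limit Jordan normal form of large triangular matrices over a finite
field}, Funct. Anal. Appl. \textbf{29} (1995), 279--281.

\bibitem{Galashin}
P.~Galashin, \emph{Symmetries of stochastic colored vertex models},
arXiv:2003.06330.

\bibitem{Gallai}
T.~Gallai, \emph{Transitiv orientierbare Graphen},
Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 25--66.

\bibitem{Kameda}
T.~Kameda,
\emph{On the vector representation of the reachability in planar directed
graphs}, Inform. Process. Lett. \textbf{3} (1975), 75--77.

\bibitem{KT}
S.~N. Karp and H.~Thomas,
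\emph{$q$-Whittaker functions, finite fields, and Jordan forms},
arXiv:2207.12590.

\bibitem{KLM}
A.~J. Klein, J.~B. Lewis and A.~H. Morales,
\emph{Counting matrices over finite fields with support on skew Young diagrams
and complements of Rothe diagrams}, arXiv:1203.5804.

\bibitem{LEC}
A.~Lempel, S.~Even and I.~Cederbaum,
\emph{An algorithm for planarity testing of graphs},
in: Theory of Graphs (Rome, 1966), Gordon and Breach, 1967, 215--232.

\bibitem{Lubiw}
A.~Lubiw, \emph{Doubly lexical orderings of matrices},
SIAM J. Comput. \textbf{16} (1987), 854--879.

\bibitem{Macdonald}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MRS}
K.~Mallahi-Karai, S.~Ram and H.~Salmasian,
\emph{Counting matrices of prescribed Jordan type in incidence algebras},
arXiv:2611.21451.

\bibitem{MR}
L.~Man\v{c}inska and D.~E. Roberson,
\emph{Quantum isomorphism is equivalent to equality of homomorphism counts from
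planar graphs}, arXiv:1910.06958.

\bibitem{Schmidt}
S.~Schmidt, \emph{The Petersen graph has no quantum symmetry},
arXiv:1801.02942.

\bibitem{Stembridge}
J.~R. Stembridge,
\emph{Counting points on varieties over finite fields related to a conjecture of
Kontsevich}, Ann. Comb. \textbf{2} (1998), 365--385.

\bibitem{Wood}
M.~M. Wood, \emph{The distribution of sandpile groups of random graphs},
J. Amer. Math. Soc. \textbf{30} (2017), 915--958.

\end{thebibliography}

\section*{AI disclosure}
This paper was written by an AI system. No argument in it relies on machine
computation.

\end{document}
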